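\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\xhdr}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\VCG}{\mathtt{VCG}}

\title{Tight Bulow--Klemperer Bounds for Non-Identical Bidders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how well extra competition substitutes for optimal auction design when bidders have independent, regular, non-identical values. \citet{HR09} showed that the Vickrey auction with one duplicate of every bidder earns at least $1/2$ of the optimal revenue of the original market, and that no guarantee above $3/4$ is possible. We close this gap and obtain three tight results: (1) for a single item and any number of bidders, the guarantee is exactly $3/4$; (2) for matroid environments it is exactly $2/3$, and exactly $m/(m+1)$ with $m$ copies of every bidder; and (3) with one sample per bidder in place of the duplicate, VCG with lazy sample reserves has guarantee exactly $\sqrt2-1$ in matroid environments. The proofs treat a virtual value as the prize in a Pandora's box, and resemble the method of \citet{DFHTX23} for optimizing over information strategies with a fixed reservation value.
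\end{abstract}

\section{Introduction}

The theorem of \citet{BK96} is a basic result on the value of competition. A seller has one item and faces $n$ bidders whose values are drawn independently from a common regular distribution. She can learn this distribution and run the optimal auction of \citet{M81}. Alternatively, she can recruit one more bidder and run the Vickrey auction, which needs no distributional knowledge. The theorem says that the second option earns at least as much as the first.

The theorem depends on the bidders being identically distributed. In many markets they are not, and these are the markets in which the optimal auction is hardest to run, since it needs a separate reserve and ranking rule for each bidder.

\begin{example}[Sale of a Company]
A firm may attract a competitor, a supplier and a financial buyer, whose values have very different distributions. The seller may be unable to estimate these distributions, yet be able to invite a second buyer of each kind.
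\end{example}

\begin{example}[Advertising Slots]
A platform sells several identical slots to advertisers from different industries, and shows at most one advertisement per industry. Recruiting more advertisers creates competition both within and across industries.
\end{example}

\citet{HR09} modeled such recruiting by giving every bidder an independent, identically distributed \emph{duplicate}, where a bidder and her duplicate cannot both win. They proved that the Vickrey--Clarke--Groves (VCG) auction with duplicates earns at least $1/2$ of the original optimal revenue in every matroid environment. They also gave a single-item example in which it earns only $3/4$, and left the exact guarantee open. \citet{FLR19} proved that $3/4$ is correct for one item and two bidders. To our knowledge, $1/2$ has remained the best guarantee for general $n$, even for one item. This paper determines the exact guarantee both for one item and for matroids.

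\subsection{Our Contribution}

\xhdr{The single-item guarantee}
Our main result (Theorem~\ref{thm:main}) is that the Vickrey auction with duplicates earns at least $3/4$ of the optimal revenue, for any number of regular bidders. The two-bidder example of Hartline and Roughgarden is therefore a worst case.

The approach has a parallel in the study of competitive information design for Pandora's Box by \citet{DFHTX23}. There, a box chooses a mean-preserving contraction of its prize distribution, and its payoff function depends on the reservation value that this choice induces. Ding et al.\ fix the reservation value, which is a single linear constraint. They identify the extremal information strategy under that constraint, and then study how the result varies with the reservation value. Our argument has a similar shape, with a bidder's virtual value as the prize. Making the prize less informative lowers the bidder's value distribution, and hence the Vickrey revenue. For a fixed reservation value, the extremal strategy pools the prizes on each side of it.

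Two difficulties arise. First, pooling preserves a bidder's contribution to the optimal revenue at only one level, while that revenue depends on all levels. We show that it suffices to examine levels at which a certain derivative is positive. Second, the number of bidders is unbounded. At the levels that matter, we show that all bidders but one can be summarized by one logarithmic inequality. What remains is an inequality in three real variables.

\xhdr{Matroids and more copies}
In matroid environments we use the random VCG thresholds as reservation values. With $m\ge2$ copies of each bidder, VCG earns at least $m/(m+1)$ of the optimal revenue, and this is tight for multi-unit auctions (Theorem~\ref{thm:matroid}). The exact form of the theorem of Hartline and Roughgarden thus has the constant $2/3$, and matroids are strictly worse than a single item.

\xhdr{Samples in place of duplicates}
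The same argument applies to VCG with a lazy reserve set by one sample per bidder \citep{DRY15}. Composing the standard factor-two losses for monopoly reserves and for sampling gives $1/4$. We show that the exact guarantee is $\sqrt2-1$ (Theorem~\ref{thm:sample}).

\subsection{Related Work}

The closest works are \citet{HR09} and \citet{FLR19}. Besides settling the two-bidder case, the latter rederive the factor $1/2$ through the lookahead auction of \citet{R01}, and show that duplicating one well-chosen bidder already gives a constant factor. Our matroid proof uses an exchange argument in the style of \citet{HR09}. It differs in that we cap each virtual value at its VCG threshold, so that no threshold payment is counted twice. Other extensions of the Bulow--Klemperer theorem concern irregular distributions \citep{SS13} and multi-dimensional bidders \citep{EFFTW17}, whereas we keep the original assumptions and seek exact constants.

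Several of our tools are known. Revenue curves are due to \citet{BR89}, and \citet{DRY15} use the area under a concave revenue curve to prove the one-bidder Bulow--Klemperer theorem. Our pooled distributions are the triangular distributions used to analyze anonymous pricing by \citet{AHNPY15} and \citet{JLQTX19}. Reservation values are due to \citet{W79}, and splitting a prize into a capped value and an excess is due to \citet{KWW16}. \citet{DFHTX23} relate both notions to informativeness. They do not study auctions.

\section{A Model of Auctions with Duplicates}

\xhdr{Regular bidders}
There are $n$ bidders. Bidder $i$ has a continuous concave \emph{revenue curve} $R_i:[0,1]\to[0,\infty)$ and an independent uniform quantile $\xi_i\in(0,1)$. Her value and virtual value are
\[
v_i=R_i(\xi_i)/\xi_i,\qquad \varphi_i=R_i'(\xi_i).
\]
Both are nonincreasing in $\xi_i$, and $\varphi_i\le v_i$. This is the usual class of regular distributions. It allows an atom at the top of the support (and nowhere else), and it allows $R_i(0)>0$, which describes a tail of order $1/x$. We write $F_i(x)=\Pr[v_i\le x]$ and $s_i(x)=1-F_i(x)$.

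\xhdr{Optimal revenue}
The feasible sets of winners are the independent sets of a matroid on $[n]$, which we may assume has no loops. A single item corresponds to rank one. Let $\OPT$ be the supremum of the expected revenue of Bayesian incentive compatible, individually rational mechanisms for these $n$ bidders.

\begin{theorem}[\citealp{M81}]\label{thm:myerson}
$\OPT\le\sum_iR_i(0)+\E\big[\max_{O\text{ feasible}}\sum_{i\in O}\varphi_i\big]$.
\end{theorem}

The first sum is the boundary term in the payment identity: an interim allocation rule $a_i(\xi_i)$ yields expected payment at most $R_i(0)a_i(0+)+\E[\varphi_ia_i(\xi_i)]$.

\xhdr{The market with duplicates}
For $m\ge2$, replace bidder $i$ by a \emph{group} of $m$ independent copies, the first being the original. A set of copies is feasible if it has at most one member in each group and its groups form a feasible set. Let $\VCG_m$ be the expected revenue of VCG in this market, with ties broken by a fixed order. For a single item, $\VCG_2$ is the expected second-highest of the $2n$ values.

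\section{Virtual Values as Prizes in Pandora's Box}

This section derives the two inequalities behind our results. For $z\ge0$ define
\[
q_i(z)=\Pr[\varphi_i>z],\qquad
\pi_i(z)=R_i(0)+\E(\varphi_i-z)^+=\max_{y\in[0,1]}\{R_i(y)-zy\}.
\]
The maximum is attained at $y=q_i(z)$. When $R_i(0)=0$, a box with prize $\varphi_i$ and inspection cost $\pi_i(z)>0$ has reservation value $z$ in the sense of \citet{W79}.

A revenue curve is the integrated quantile function of this prize. A mean-preserving contraction of the prize therefore lowers the curve, and with it the value at every quantile. The coarsest contraction that preserves $\pi_i(z)$ reveals only whether $\varphi_i>z$. We use this contraction, and also decrease its low outcome so that the curve ends at zero.

\begin{definition}[Pooling]
Fix $z>0$ with $\pi_i(z)>0$, and let $q=q_i(z)$. Bidder $i$ \emph{pooled at $z$} has the piecewise linear revenue curve through $(0,0)$, $(q,R_i(q))$ and $(1,0)$. The first point is omitted if $q=0$, and the last if $q=1$.
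\end{definition}

\begin{lemma}\label{lem:pool}
Let $u=\pi_i(z)>0$, $q=q_i(z)$ and $h=(u+zq)/q\in(z,\infty]$. The value of the pooled bidder has survival function
\[
\tilde s(x)=\frac{u+zq}{u+zq+(1-q)x}\quad(x<h),\qquad \tilde s(x)=0\quad(x\ge h).
\]
It satisfies $\tilde s\le s_i$ and $\int_z^\infty\tilde s(x)^2dx=u\,\tilde s(z)$. Moreover, for every bidder and every $z>0$,
\begin{equation}\label{eq:local}
F_i(z)\le(1-q_i(z))\,\frac{z}{z+\pi_i(z)}.
\end{equation}
\end{lemma}

\begin{proof}
We have $R_i(q)=u+zq$, and intersecting the pooled curve with the line $y\mapsto xy$ gives $\tilde s(x)$. By concavity the pooled curve lies below $R_i$, so $\tilde s\le s_i$. For $0<q<1$, put $a=(u+zq)/(1-q)$. Then $a/(a+h)=q$, and
\[
\int_z^h\frac{a^2\,dx}{(a+x)^2}=\frac{a}{a+z}\cdot q(h-z)=\tilde s(z)\,u.
\]
For $q=0$ the integral is $u^2/(u+z)$, and for $q=1$ it is $u$, as claimed. Inequality~\eqref{eq:local} restates $s_i(z)\ge\tilde s(z)$. If $\pi_i(z)=0$, its right side equals $1$.
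\end{proof}

Inequality~\eqref{eq:local} can be multiplied across bidders. For $J\subseteq[n]$ let
\[
D_J(x)=\prod_{i\in J}F_i(x),\qquad Q_J(x)=\prod_{i\in J}(1-q_i(x)),\qquad
\Pi_J(z)=\sum_{i\in J}R_i(0)+\int_z^\infty(1-Q_J(x))\,dx.
\]
The integral equals $\E(\max_{i\in J}\varphi_i-z)^+$. Hence $\Pi_J$ is subadditive in $J$, and $\Pi_{\{i\}}=\pi_i$. We omit the subscript when $J=[n]$.

\begin{lemma}\label{lem:log}
For every $J\subseteq[n]$ and $z>0$,
\[
D_J(z)\le\frac{z\,Q_J(z)}{z+\Pi_J(z)}\qquad\text{and}\qquad
\int_z^\infty\frac{1-D_J(x)}{x}\,dx\ge\ln\Big(1+\frac{\Pi_J(z)}{z}\Big).
\]
\end{lemma}

\begin{proof}
The first inequality follows from~\eqref{eq:local} and $\prod_{i\in J}(1+\pi_i(z)/z)\ge1+\Pi_J(z)/z$. Since $x+\Pi_J(x)$ has derivative $Q_J(x)$ almost everywhere, it gives
\[
\frac{1-D_J(x)}x\ge\frac1x-\frac{Q_J(x)}{x+\Pi_J(x)}=-\frac{d}{dx}\ln\Big(1+\frac{\Pi_J(x)}x\Big).
\]
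Integrate over $[z,\infty)$, using that $\Pi_J$ is bounded.
\end{proof}

\section{Single-Item Analysis}

We now state our main result.

\begin{theorem}\label{thm:main}
For a single item and any number of independent regular bidders, $\VCG_2\ge\frac34\OPT$. The constant $\frac34$ is best possible.
\end{theorem}

The second statement follows from a known example, which also explains the loss. One bidder should be served only at extremely high prices, but the Vickrey auction often lets her displace a reliable buyer.

\begin{example}[\citealp{HR09}]\label{ex:tight}
Let $R_1(y)=1-y$, so that $s_1(x)=1/(1+x)$, and let $v_2=1$. Offering bidder $1$ a very high price and otherwise selling to bidder $2$ shows that $\OPT\ge2$. With duplicates, $\VCG_2=1+\int_1^\infty(1+x)^{-2}dx=3/2$.
\end{example}

\subsection{Proof of Theorem~\ref{thm:main}}

\xhdr{Technical challenges and proof overview}
Let $T(x)$ be the probability that at least two of the $2n$ values exceed $x$. Then $\VCG_2=\int_0^\infty T(x)\,dx$, which is finite because $s_i(x)=O(1/x)$. By Theorem~\ref{thm:myerson}, $\OPT\le\Pi(0)$. We cannot simply pool all bidders, because this may decrease $\Pi(0)$. We instead introduce a reservation value $z$ and study
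\[
f(z)=\int_z^\infty T(x)\,dx-\frac34\Pi(z)+\frac z4 .
\]
It suffices to show that $f(0)\ge0$. The proof has three steps.
\begin{itemize}
\item \textbf{Step 1.} We reduce the claim to $f(z)\ge0$ at certain \emph{critical} levels, and settle all levels with $\Pi(z)\le3z/4$ (Lemmas~\ref{lem:critical} and~\ref{lem:small}).
\item \textbf{Step 2.} At the remaining levels, we bound the joint contribution of all bidders but one (Lemma~\ref{lem:leader}).
\item \textbf{Step 3.} We pool that one bidder and use a multiplier to account for the others (Lemmas~\ref{lem:dual} and~\ref{lem:scalar}).
\end{itemize}

\xhdr{Step 1 -- Identifying the critical reservation values}
Call $z>0$ \emph{critical} if $1-T(z)>\frac34Q(z)$.

\begin{lemma}\label{lem:critical}
If $f(z)\ge0$ at every critical $z$, then $f(0)\ge0$.
\end{lemma}

\begin{proof}
The function $f$ is Lipschitz, tends to infinity, and satisfies $f'=1-T-\frac34Q$ almost everywhere. Suppose $f(0)<0$, and let $z_0$ be the first zero of $f$. No point of $(0,z_0)$ is critical, so $f'\le0$ almost everywhere on that interval. Then $f(z_0)\le f(0)<0$, a contradiction.
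\end{proof}

Fix a critical level. Rescaling all values preserves regularity, so we may assume that this level is $z=1$. Our goal becomes
\begin{equation}\label{eq:goal}
\int_1^\infty T(x)\,dx\ge\frac{3\Pi(1)-1}4 .
\end{equation}

\begin{lemma}\label{lem:small}
Inequality~\eqref{eq:goal} holds if $\Pi(1)\le3/4$.
\end{lemma}

\begin{proof}
If some original and some duplicate exceed $x$, then two values do. Hence $T\ge(1-D)^2$. By Cauchy--Schwarz, $\int_1^\infty x^{-2}dx=1$ and Lemma~\ref{lem:log},
\[
\int_1^\infty T(x)\,dx\ge\Big(\int_1^\infty\frac{1-D(x)}x\,dx\Big)^2\ge\ln^2(1+\Pi(1)).
\]
The function $\ln^2(1+p)-(3p-1)/4$ has derivative at most $2/e-3/4<0$. It is positive at $p=3/4$, because $\ln^2(7/4)>0.313>5/16$.
\end{proof}

\xhdr{Step 2 -- Isolating one bidder}
From now on assume $\Pi(1)>3/4$. Relabel the bidders so that bidder $1$ maximizes $\pi_i(1)$, and put
\[
J=[n]\setminus\{1\},\qquad u=\pi_1(1),\qquad \varepsilon=\Pi_J(1).
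\]
By subadditivity, $u+\varepsilon\ge\Pi(1)>3/4$.

\begin{lemma}\label{lem:leader}
We have $Q(1)>0$, $\ \frac13<u\le\frac53$, and $\varepsilon\le\bar\varepsilon(u):=\sqrt{\frac{8}{3(1+u)}}-1$.
\end{lemma}

\begin{proof}
In this proof all functions of the level are evaluated at $1$. Adding the probabilities that no value and that exactly one value exceeds $1$ gives
\[
1-T=D\cdot B,\qquad\text{where}\quad B=\prod_iF_i+2\sum_i(1-F_i)\prod_{j\ne i}F_j .
\]
Let $w_i=1/(1+\pi_i)$, $w=\prod_iw_i$ and $P=\sum_i\pi_i>3/4$. By~\eqref{eq:local}, $F_i\le w_i$ and $D\le Qw$. Criticality therefore gives $Q>0$ and $B>3/(4w)$.

The expression $B$ is affine in each $F_i$, so its maximum over $\prod_i[0,w_i]$ is attained at a vertex. If no coordinate of the vertex is zero, $B=w(1+2P)$. If only coordinate $i$ is zero, $B=2w(1+\pi_i)\le2w(1+u)$. At all other vertices $B=0$. Thus
\begin{equation}\label{eq:vertex}
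\tfrac34w^{-2}<\max\{1+2P,\;2+2u\}.
\end{equation}
Suppose the first term in the maximum is strictly larger, that is, $P-u>1/2$. Since $\sum_i\pi_i^2\le uP$,
\[
w^{-1}\ge1+P+\tfrac12\Big(P^2-\sum_i\pi_i^2\Big)\ge1+\tfrac54P .
\]
But $\frac34(1+\frac54P)^2-(1+2P)=(75P^2-8P-16)/64$ is positive for $P>3/4$, which contradicts~\eqref{eq:vertex}. Hence $w^{-2}<\frac83(1+u)$.

Since $w^{-1}\ge(1+u)(1+\varepsilon)$, we obtain $\varepsilon\le\bar\varepsilon(u)$, and in particular $u\le5/3$. Finally, $u+\bar\varepsilon(u)$ is increasing for $u\ge0$ and equals $\sqrt2-2/3<3/4$ at $u=1/3$. So $u>1/3$.
\end{proof}

\xhdr{Step 3 -- Bounding the revenue at a fixed reservation value}
Pool bidder $1$ at level $1$, and let $\tilde s$ and $h$ be as in Lemma~\ref{lem:pool}. Write $s=\tilde s(1)$ and $s_0=u/(1+u)$. Since $s=(u+q_1(1))/(1+u)$, we have
\[
s_0\le s\le1,\qquad 1/h=1-s_0/s .
\]
The remaining bidders enter through the linear constraint in Lemma~\ref{lem:log}, to which we attach a multiplier $\lambda$.

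\begin{lemma}\label{lem:dual}
Let $\bar\lambda(s)=(1-s)\min\{4s,\;3s+\frac5{16}\}$. For every $\lambda\in[0,\bar\lambda(s)]$,
\[
\int_1^\infty T(x)\,dx\ge us+\lambda\ln(1+\varepsilon)-\frac{\lambda^2}4\Big(1-\frac{s_0}s\Big).
\]
\end{lemma}

\begin{proof}
Let $S(x)=1-D_J(x)$. Among the bidders in $J$ and their duplicates, at least one value exceeds $x$ with probability $2S(x)-S(x)^2$, and at least two do with probability at least $S(x)^2$. Pooling lowers the values of both copies of bidder $1$. Therefore $T(x)\ge\Theta(\tilde s(x),S(x))$, where
\[
\Theta(a,b)=a^2+2a(1-a)(2b-b^2)+(1-a)^2b^2 .
\]
Expanding verifies the identities
\begin{align}
\Theta(a,b)&=a^2+(1-a)\,b\,[\,a(4-3b)+b\,],\label{eq:id1}\\
1-\Theta(a,b)&=(1-a)(1-b)\,[\,1+a+(1-3a)b\,].\label{eq:id2}
\end{align}

We have $1-s=(1-q_1(1))/(1+u)$. Together with Lemma~\ref{lem:log}, this gives
\[
(1-s)(1-S(1))\le\frac{Q(1)}{(1+u)(1+\varepsilon)}\le\frac47\,Q(1).
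\]
Criticality gives $1-\Theta(s,S(1))>\frac34Q(1)$. So~\eqref{eq:id2} implies $1+s+(1-3s)S(1)>\frac{21}{16}$, which rearranges to $s(4-3S(1))+S(1)>3s+\frac5{16}$. The expression $s(4-3b)+b$ is affine in $b$ and equals $4s$ at $b=0$. As $0\le S(x)\le S(1)$ for $x\ge1$, we conclude that
\[
s(4-3S(x))+S(x)\ge\min\{4s,\;3s+\tfrac5{16}\}\qquad(x\ge1).
\]

For $1\le x<h$ we have $s/x\le\tilde s(x)\le s$. Using~\eqref{eq:id1} and $S(x)\ge S(x)/x$, we get
\[
T(x)\ge\tilde s(x)^2+\lambda S(x)/x .
\]
For $x\ge h$ we have $T(x)\ge S(x)^2\ge\lambda S(x)/x-\lambda^2/(4x^2)$. Integrating both bounds and applying Lemmas~\ref{lem:pool} and~\ref{lem:log} yields $\int_1^\infty T\ge us+\lambda\ln(1+\varepsilon)-\lambda^2/(4h)$.
\end{proof}

It remains to choose the multiplier. Three explicit choices cover all cases, as we verify in Appendix~\ref{app:scalar}.

\begin{lemma}\label{lem:scalar}
Let $\frac13\le u\le\frac53$, $\ 0\le\varepsilon\le\bar\varepsilon(u)$ and $s_0=\frac u{1+u}\le s\le1$. There is $\lambda\in[0,\bar\lambda(s)]$ such that
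\[
\Delta:=us+\lambda\ln(1+\varepsilon)-\frac{\lambda^2}4\Big(1-\frac{s_0}s\Big)-\frac{3(u+\varepsilon)-1}4\ge0 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take any critical level and rescale it to $1$. If $\Pi(1)\le3/4$, Lemma~\ref{lem:small} gives~\eqref{eq:goal}. Otherwise~\eqref{eq:goal} follows from Lemmas~\ref{lem:leader}--\ref{lem:scalar} and $\Pi(1)\le u+\varepsilon$. By Lemma~\ref{lem:critical}, $\VCG_2\ge\frac34\Pi(0)\ge\frac34\OPT$. Example~\ref{ex:tight} shows tightness.
\end{proof}

\section{Further Applications of Reservation Values}

In a matroid environment no single level is relevant to all bidders. We give each bidder her own random reservation value, namely her VCG threshold. The examples showing tightness are in Appendix~\ref{app:tight}.

\subsection{The Effect of Competition in Matroid Environments}

\begin{theorem}\label{thm:matroid}
For every matroid environment with independent regular bidders and every $m\ge2$,
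\[
\VCG_m\ge\frac m{m+1}\,\OPT .
\]
The constant is best possible for each $m$, even for uniform matroids.
\end{theorem}

Let $M_i$ be the highest value in group $i$. VCG selects a basis $W$ of maximum $M$-weight. Let $\tau_i$ be the threshold above which $M_i$ puts group $i$ in $W$, and let $p_i$ be the probability that $i\in W$ given the other groups. Both depend only on the other groups. The next lemma also holds for $m=1$.

\begin{lemma}\label{lem:cap}
$\OPT\le\sum_i\E[\tau_ip_i+\pi_i(\tau_i)]$.
\end{lemma}

\begin{proof}
Let $O$ attain the maximum in Theorem~\ref{thm:myerson} for the original bidders. Split each virtual value as $\varphi_i=\min\{\varphi_i,\tau_i\}+(\varphi_i-\tau_i)^+$. Since $\tau_i$ is independent of $\varphi_i$, the excesses and the terms $R_i(0)$ together contribute at most $\sum_i\E[\pi_i(\tau_i)]$.

For the capped values we use the exchange theorem of \citet{B69}: for bases $O'$ and $W$ there is a bijection $g:O'\setminus W\to W\setminus O'$ such that each $W-g(i)+i$ is a basis. Apply it to a basis $O'\supseteq O$. For $j\in W$, the threshold $\tau_j$ is the largest weight of a feasible set avoiding $j$, minus the weight of $W-j$. Thus $\tau_{g(i)}\ge M_i\ge\varphi_i$ for $i\in O\setminus W$. Charging each such $i$ to $g(i)$, and each $i\in O\cap W$ to itself, gives
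\[
\sum_{i\in O}\min\{\varphi_i,\tau_i\}\le\sum_{j\in W}\tau_j .
\]
The right side has expectation $\sum_j\E[\tau_jp_j]$.
\end{proof}

We next compare the excess with the revenue from competition inside a group.

\begin{lemma}\label{lem:group}
Fix $i$, $\tau\ge0$ and $m\ge2$. Write $\pi=\pi_i(\tau)$, $s=s_i(\tau)$ and $F=1-s$. Let $e_m=\E(v^{(2)}-\tau)^+$, where $v^{(2)}$ is the second-highest value in group $i$. Then $\tau s\ge\pi F$ and $e_m\ge\pi(1-F^{m-1})$.
\end{lemma}

\begin{proof}
Assume $\pi>0$, so that $s>0$. The first inequality follows from~\eqref{eq:local} if $\tau>0$, and from $F=0$ if $\tau=0$. The second-smallest of $m$ quantiles has density $m(m-1)y(1-y)^{m-2}$, so
\[
e_m=m(m-1)\int_0^s(R_i(y)-\tau y)(1-y)^{m-2}\,dy .
\]
On $[0,s]$ the function $R_i(y)-\tau y$ is concave and nonnegative, with maximum $\pi$. It dominates a tent of height $\pi$, whose increasing rearrangement is $\pi y/s$. Since $(1-y)^{m-2}$ is nonincreasing, the rearrangement inequality gives
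\[
e_m\ge\frac\pi s\int_0^sm(m-1)y(1-y)^{m-2}dy=\frac\pi s\Pr[\mathrm{Bin}(m,s)\ge2]\ge\pi(1-F^{m-1}).
\]
The last step counts only outcomes in which the first trial and some other trial succeed.
\end{proof}

\begin{proof}[Proof of the guarantee in Theorem~\ref{thm:matroid}]
Condition on the groups other than $i$ and drop the index $i$. A winning group pays $\max\{\tau,v^{(2)}\}$, so the group's expected payment is $\tau p+e_m$. By Lemma~\ref{lem:group} and AM--GM,
\[
\tau p\ge\tau(1-F^m)\ge\pi\sum_{j=1}^mF^j\ge\pi\big((m+1)F^{m/2}-1\big)\ge\pi\big((m+1)F^{m-1}-1\big).
\]
Adding $(m+1)e_m\ge(m+1)\pi(1-F^{m-1})$ gives $\tau p+(m+1)e_m\ge m\pi$. Equivalently, $\tau p+e_m\ge\frac m{m+1}(\tau p+\pi)$. Take expectations, sum over $i$, and apply Lemma~\ref{lem:cap}.
\end{proof}

\subsection{Samples in Place of Duplicates}

Suppose the seller recruits nobody, but holds one independent sample $v_i'$ from each bidder's distribution. The \emph{single-sample mechanism} of \citet{DRY15} runs VCG on the original bidders and then offers each winner $i$ the price $\max\{\tau_i,v_i'\}$. A bidder accepts any price that is at most her value.

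\begin{theorem}\label{thm:sample}
In every matroid environment with independent regular bidders, the single-sample mechanism earns at least $(\sqrt2-1)\OPT$. The constant is best possible for this mechanism.
\end{theorem}

\begin{proof}[Proof of the guarantee]
Let $c=\sqrt2-1$. Condition on the bidders other than $i$, and use the notation above with $m=1$. A sale occurs whenever $\xi_i$ is below both $p$ and the quantile of the sample. The expected payment is therefore at least
\begin{equation}\label{eq:sample}
\tau p\Big(1-\frac p2\Big)+\int_0^s(R_i(y)-\tau y)\,dy\ge\tau p\Big(1-\frac p2\Big)+\frac{\pi s}2 .
\end{equation}
We claim that this is at least $c(\tau p+\pi)$. If $p>s$, then $\tau$ is the top atom of the distribution, so $\pi=0$ and the claim follows from $c<1/2$. If $p=s$, then $\tau s\ge\pi F$ and $c^2+2c=1$ give
\[
\tau s\Big(1-\frac s2-c\Big)+\pi\Big(\frac s2-c\Big)\ge\pi\Big(\frac{1+F^2}2-c(1+F)\Big)=\frac\pi2(F-c)^2\ge0 .
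\]
Lemma~\ref{lem:cap} with $m=1$ completes the proof.
\end{proof}

\section{Conclusion}

We have determined how much of the optimal revenue is recovered by duplicating non-identical regular bidders: $3/4$ for one item and $2/3$ for matroids. Both proofs fix a reservation value for the virtual value and pass to the least informative distribution consistent with it. The exact constants for a fixed number $k\ge2$ of items, and for one item with $m\ge3$ copies, are not determined here.

\begin{thebibliography}{99}
\bibitem[Alaei et~al.(2015)]{AHNPY15} S.~Alaei, J.~Hartline, R.~Niazadeh, E.~Pountourakis, and Y.~Yuan. Optimal auctions vs.\ anonymous pricing. In \emph{FOCS}, 2015.
\bibitem[Brualdi(1969)]{B69} R.~A. Brualdi. Comments on bases in dependence structures. \emph{Bulletin of the Australian Mathematical Society}, 1, 1969.
\bibitem[Bulow and Klemperer(1996)]{BK96} J.~Bulow and P.~Klemperer. Auctions versus negotiations. \emph{American Economic Review}, 86(1), 1996.
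\bibitem[Bulow and Roberts(1989)]{BR89} J.~Bulow and J.~Roberts. The simple economics of optimal auctions. \emph{Journal of Political Economy}, 97(5), 1989.
\bibitem[Dhangwatnotai et~al.(2015)]{DRY15} P.~Dhangwatnotai, T.~Roughgarden, and Q.~Yan. Revenue maximization with a single sample. \emph{Games and Economic Behavior}, 91, 2015.
\bibitem[Ding et~al.(2023)]{DFHTX23} B.~Ding, Y.~Feng, C.-J. Ho, W.~Tang, and H.~Xu. Competitive information design for Pandora's box. In \emph{SODA}, 2023.
\bibitem[Eden et~al.(2017)]{EFFTW17} A.~Eden, M.~Feldman, O.~Friedler, I.~Talgam-Cohen, and S.~M. Weinberg. The competition complexity of auctions: A Bulow--Klemperer result for multi-dimensional bidders. In \emph{EC}, 2017.
\bibitem[Fu et~al.(2019)]{FLR19} H.~Fu, C.~Liaw, and S.~Randhawa. The Vickrey auction with a single duplicate bidder approximates the optimal revenue. In \emph{EC}, 2019.
\bibitem[Hartline and Roughgarden(2009)]{HR09} J.~Hartline and T.~Roughgarden. Simple versus optimal mechanisms. In \emph{EC}, 2009.
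\bibitem[Jin et~al.(2019)]{JLQTX19} Y.~Jin, P.~Lu, Q.~Qi, Z.~G. Tang, and T.~Xiao. Tight approximation ratio of anonymous pricing. In \emph{STOC}, 2019.
\bibitem[Kleinberg et~al.(2016)]{KWW16} R.~Kleinberg, B.~Waggoner, and E.~G. Weyl. Descending price optimally coordinates search. In \emph{EC}, 2016.
\bibitem[Myerson(1981)]{M81} R.~Myerson. Optimal auction design. \emph{Mathematics of Operations Research}, 6(1), 1981.
\bibitem[Ronen(2001)]{R01} A.~Ronen. On approximating optimal auctions. In \emph{EC}, 2001.
\bibitem[Sivan and Syrgkanis(2013)]{SS13} B.~Sivan and V.~Syrgkanis. Vickrey auctions for irregular distributions. In \emph{WINE}, 2013.
\bibitem[Weitzman(1979)]{W79} M.~Weitzman. Optimal search for the best alternative. \emph{Econometrica}, 47(3), 1979.
\end{thebibliography}

\appendix

\section{Missing Proof for Section 4}\label{app:scalar}

\begin{proof}[Proof of Lemma~\ref{lem:scalar}]
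The function $\bar\varepsilon$ is convex and decreasing, and $\bar\lambda$ is concave. We use the values
\[
\bar\varepsilon(\tfrac13)<\tfrac5{12},\quad \bar\varepsilon(\tfrac12)=\tfrac13,\quad \bar\varepsilon(\tfrac53)=0,\qquad
\bar\lambda(\tfrac14)=\tfrac34,\quad \bar\lambda(\tfrac13)=\tfrac78,\quad \bar\lambda(\tfrac35)=0.845 .
\]

\xhdr{Case 1: $s\ge3/5$}
Let $d=1-s\le2/5$ and $\lambda=15d/8$. Then $\lambda\le\bar\lambda(s)$ and $\lambda\le3/4$. Fix $s$, and regard $\Delta$ as a function of all $u,\varepsilon\ge0$ with $s_0=u/(1+u)$. It is jointly concave, and it is nonincreasing in $\varepsilon$. The graph of $\bar\varepsilon$ lies below the segment from $(\frac13,\frac5{12})$ to $(\frac53,0)$, so it suffices to check these two points.

At the first point $s_0=1/4$, so $1-s_0/s\le3/4$ and
\[
\Delta\ge\frac1{48}+d\Big(\frac{15}8\ln\frac{17}{12}-\frac13-\frac{225}{256}\cdot\frac25\cdot\frac34\Big)\ge\frac1{48}+d\,(0.653-0.334-0.264)>0 .
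\]
At the second point $s_0=5/8$. Since $d^2/(1-d)\le4/15$,
\[
\Delta=\frac53\Big(\frac25-d\Big)-\frac{225}{256}\cdot\frac{d^2}{1-d}\Big(\frac38-d\Big)\ge\Big(\frac25-d\Big)\Big(\frac53-\frac4{15}\Big)\ge0 .
\]

\xhdr{Case 2: $s\le3/5$ and $u\le0.52$}
Here $s\ge s_0\ge1/4$, so $\lambda=3/4$ is admissible. By AM--GM, $us+\lambda^2s_0/(4s)\ge\lambda\sqrt{us_0}$. Hence
\[
\Delta\ge\frac34\Big(\frac7{48}-G(u,\varepsilon)\Big),\qquad
G(u,\varepsilon)=u-\frac u{\sqrt{1+u}}+\varepsilon-\ln(1+\varepsilon).
\]
The function $G$ is jointly convex and increasing in $\varepsilon$. On $[\frac13,0.52]$ the graph of $\bar\varepsilon$ lies below the segment from $(\frac13,\frac5{12})$ to $(0.52,\frac13)$. At these two points $G<0.114$ and $G<0.144$, respectively, while $7/48>0.145$.

\xhdr{Case 3: $s\le3/5$ and $u\ge0.52$}
Here $s\ge s_0>1/3$, so $\lambda=0.84$ is admissible. Also $\varepsilon\le1/3$. Rearranging gives
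\[
\Delta=\frac{(1-u)^2}{4(1+u)}+(s-s_0)\Big(u-\frac{\lambda^2}{4s}\Big)-K(\varepsilon),\qquad
K(\varepsilon)=\tfrac34\varepsilon-0.84\ln(1+\varepsilon).
\]
The middle term is nonnegative, because $4us\ge4u^2/(1+u)>0.71>\lambda^2$. The function $K$ is convex, with $K(0)=0$, $K(0.24)<0$ and $K(1/3)<0.009$. If $\varepsilon\le0.24$, then $K(\varepsilon)\le0$ and we are done. Otherwise $1+u\le8/(3\cdot1.24^2)<1.74$, and the first term exceeds $0.26^2/6.96>0.009>K(\varepsilon)$.
\end{proof}

\section{Missing Proofs for Section 5}\label{app:tight}

Both tightness claims use the following market. There are $k$ identical items and $k$ bidders of value $1$. There are also $N$ \emph{tail bidders} with revenue curve $a(1-y)$, for a parameter $a>0$. A tail bidder has survival function $a/(a+x)$, and $\pi_i(\tau)=a$ for all $\tau\ge0$. Offer a price $H$ to the tail bidders while supplies last, and sell the remaining items at price $1$. Letting $H\to\infty$ shows that
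\[
\OPT\ge k+Na .
\]

\begin{proof}[Tightness in Theorem~\ref{thm:matroid}]
Fix $\eta\in(0,1)$. Let $\beta=1-(1+a)^{-m}$ and $N=\lfloor(1-\eta)k/\beta\rfloor$. Let $Z_x$ be the number of tail groups whose highest value exceeds $x$. Let $\theta$ be the larger of $1$ and the $(k+1)$-st highest group maximum. A winning group pays at most $\theta+(v^{(2)}-1)^+$. For a tail group, $\E(v^{(2)}-1)^+\le\binom m2\int_1^\infty(a/x)^2dx$. Therefore
\[
\VCG_m\le k\,\E[\theta]+N\binom m2a^2,\qquad \E[\theta]=1+\int_1^\infty\Pr[Z_x>k]\,dx .
\]
For $x\ge1$, the variable $Z_x$ is binomial with mean at most $(1-\eta)k$, so $\Pr[Z_x>k]\to0$ as $k\to\infty$. Moreover,
\[
\Pr[Z_x>k]\le\frac{\E[Z_x(Z_x-1)]}{k^2}\le\Big(\frac{ma}{\beta x}\Big)^2 .
\]
By dominated convergence $\E[\theta]\to1$, and hence
\[
\limsup_{k\to\infty}\frac{\VCG_m}{\OPT}\le\frac{1+\binom m2a^2/\beta}{1+(1-\eta)a/\beta}.
\]
As $a\to0$ we have $\beta/a\to m$. Letting $\eta\to0$ as well, the right side tends to $m/(m+1)$.
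\end{proof}

\begin{proof}[Tightness in Theorem~\ref{thm:sample}]
Take $a=\sqrt2$. At $\tau=1$ a tail bidder has $F=1/(1+a)=c$, $s=aF$ and $\pi=a$. Her distribution has no atom, and both~\eqref{eq:sample} and the display after it hold with equality. So her expected payment at threshold $1$ is exactly $c(s+a)$. At any threshold it is at most $a$.

Let $N=\lfloor(1-\eta)k/s\rfloor$. As $k\to\infty$, each tail bidder faces threshold $1$ with probability tending to one. The expected number of winners of value $1$ is $\eta k+o(k)$, and each pays at most $1$. The revenue is thus at most $Nc(s+a)+\eta k+o(k)$, whereas $\OPT\ge k+Na\ge N(s+a)$. The ratio is at most $c+\eta+o(1)$, and $\eta>0$ is arbitrary.
\end{proof}

\end{document}
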